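# A short proof of the existence theorem for two Neumann extremum problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallina, Funano, Henrot, Lemenant, Lucardesi and Sakaguchi proved an existence theorem for minimizing the $k$-th Neumann eigenvalue among planar convex domains inside a box, and for maximizing it around an obstacle. We give a self-contained proof based on the inequality $\mu_k>\min\{k^2\pi^2/d^2,\,1/w^2\}$, where $d$ is the diameter and $w$ the minimal width. The inequality also gives boxes with no minimizer for any prescribed $k$, a case those authors left open.

## 1. Introduction

A *domain* means a nonempty bounded open convex subset of $\mathbb R^2$. We write $|\Omega|$ for its area, $d(\Omega)$ for its diameter and $w(\Omega)$ for its minimal width. Its Neumann eigenvalues are $0=\mu_0<\mu_1\le\mu_2\le\cdots$, with orthonormal eigenfunctions $u_0,u_1,\dots$. All norms are unweighted $L^2$ norms. Every $u$ in $E_k=\operatorname{span}(u_0,\dots,u_k)$ satisfies $\|\nabla u\|^2\le\mu_k\|u\|^2$.

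For a domain $D$ and $k\ge1$, put
$$I_k(D)=\inf\{\mu_k(\Omega):\ \Omega\subset D\text{ a domain}\}.$$
The main result of [1] is the following existence theorem.

**Theorem A** ([1, Theorems 2.4, 2.3 and 2.10]). *Let $D$ and $\omega$ be domains and let $k\ge1$.*

(i) *$I_k(D)$ is attained if and only if some domain $\Omega\subset D$ satisfies $\mu_k(\Omega)\le k^2\pi^2/d(D)^2$.*

(ii) *$I_1(D)=\pi^2/d(D)^2$, and this infimum is not attained.*

(iii) *$\mu_k$ attains its maximum among the domains containing $\omega$.*

### The known proof

The only earlier proof I know is that of [1]. It follows an optimizing sequence, which for (i) may collapse to a segment, and uses four substantial tools:

- a generalization of Buser's partition lemma;
- the Payne–Weinberger inequality $\mu_1\ge\pi^2/d^2$ [2];
- the continuity theorem for Neumann eigenvalues [3, §3.7];
- Kröger's sharp upper bound for $d^2\mu_k$ [4].

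Part (ii) also needs the Payne–Weinberger inequality to be strict. This is a separate rigidity statement: see [5] for smooth boundaries and [6, 7] for quantitative versions on convex domains.

### What is new

We assume none of these results. Instead we prove one inequality, using two integrations by parts in one variable.

**Theorem B.** *For every domain $\Omega$ and every $k\ge1$,*
$$\mu_k(\Omega)>\min\left\{\frac{k^2\pi^2}{d(\Omega)^2},\ \frac1{w(\Omega)^2}\right\}.$$

Unlike asymptotic comparisons for thin domains, such as that of [8], this has no error term. It therefore excludes thin competitors outright, and (i) needs no partition and no analysis of collapse. Part (ii), including strictness, follows after five bisections, with no passage to infinitely thin pieces. Continuity follows from a short dilation estimate, and polynomial test functions replace Kröger's theorem. Apart from basic facts on convex sets and Sobolev functions, we use only the min–max principle, Blaschke's selection theorem and Fourier series on an interval.

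In [1, Remark 2.9] the authors note that they have no example of non-existence with $k\ge2$. Our proof supplies such examples.

**Corollary C.** *If $k\le d(D)/(\pi w(D))$, then $I_k(D)=k^2\pi^2/d(D)^2$ and the infimum is not attained.*

By [1, Corollary 2.7], a minimizer exists when $k\ge 8d(D)/(\pi w(D))$. The two thresholds thus differ by a factor of $8$.

Sections 2–4 contain the whole proof of Theorem A. Section 5 is a supplement. It recovers the other principal result of [1], the diameter bounds of its Theorem 5.4, without the quantitative Payne–Weinberger theorem that [1] imports.

### Credit for ideas

Bisection and the square-root substitution go back to Payne and Weinberger [2]. Wang and Xu [7] use sectional means in the direction of minimal width. Li, Sun and Wang [9] compare $\mu_1$ of an elongated domain with that of a minimum-area enclosing rectangle. The function $\phi$ below, the identities behind (3) and (4), and the sign condition in (1) for aligned contact points all appear in their paper. Here we work in the minimal-width frame, where their shear term vanishes, and we treat all $k$ at once.

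## 2. Proof of Theorem B

Write $w=w(\Omega)$. Choose coordinates in which $\overline\Omega$ lies in the strip $0\le y\le w$ and
$$\overline\Omega=\{(x,y):\ 0\le x\le L,\ a(x)\le y\le b(x)\}.$$
Here $a$ is convex, $b$ is concave and $w\le L\le d(\Omega)$. The height $h=b-a\le w$ is concave and positive on $(0,L)$. Put $q=h'/(2h)$.

The support function of $\overline\Omega-\overline\Omega$ is the width function of $\Omega$. This convex set therefore contains the closed disc of radius $w$ about the origin, and in particular the vector $(0,w)$. So $a(x_0)=0$ and $b(x_0)=w$ for some $x_0$. Thus $a$ is minimal where $b$ is maximal, and $h(x_0)=w$. By convexity,
$$a'b'\le0\ \text{ a.e.},\qquad\qquad |\Omega|\ge \tfrac12wL\ge \tfrac12w^2. \tag{1}$$

**Lemma 1.** *There is a linear map $u\mapsto\phi$, from the functions of mean zero in $H^1(\Omega)$ to $H^1_0(0,L)$, with the following property. If $u\ne0$ and $\|\nabla u\|^2\le\mu\|u\|^2$, where $0<\mu\le w^{-2}$, then $\phi\ne0$ and*
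$$\|\phi'\|^2+\|q\phi\|^2\le\mu\|\phi\|^2. \tag{2}$$

*Proof.* Let
$$m(x)=\int_0^1u\big(x,(1-t)a(x)+tb(x)\big)\,dt$$
be the mean of $u$ on the vertical section at $x$. It belongs to the space $X=\{f\in L^2(h\,dx):\int_0^L hf=0\}$.

The parametrization by $(x,t)$ is bi-Lipschitz away from $x=0$ and $x=L$. Hence $m\in H^1_{\rm loc}(0,L)$ and $m'=\int_0^1(u_x+\sigma u_y)\,dt$, where $\sigma=(1-t)a'+tb'$. By (1),
$$\int_0^1\sigma^2\,dt=\tfrac13h'^2+a'b'\le\tfrac43w^2q^2.$$

Let $f\in X$ have compact support in $(0,L)$. Then
$$\phi(x)=\frac1{\sqrt{h(x)}}\int_0^xhf$$
also has compact support, and $\sqrt h\,f=\phi'+q\phi$. Squaring gives
$$hf^2=\phi'^2+3q^2\phi^2+\tfrac12h'\,(\phi^2/h)'.$$
Since $h'$ is nonincreasing, integration by parts shows that the last term has nonnegative integral. Thus
$$\|\phi'\|^2+3\|q\phi\|^2\le\int_0^L hf^2. \tag{3}$$
A second integration by parts, Cauchy–Schwarz and the bound on $\sigma$ give
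$$\int_0^L hfm=-\int_0^L\sqrt h\,\phi\,m'\le\|\phi\|\,\|u_x\|+\frac{2w}{\sqrt3}\,\|q\phi\|\,\|u_y\|. \tag{4}$$

Compactly supported functions are dense in $X$: truncate, then correct the mean by a multiple of a fixed bump function. By (3), the maps $f\mapsto\phi\in H^1_0$ and $f\mapsto q\phi\in L^2$ extend continuously to $X$, and (3) and (4) persist.

Now take $f=m$. This defines the linear map $u\mapsto\phi$. With $A=\int hm^2$, we have
$$\begin{aligned}
\|\phi'\|^2+3\|q\phi\|^2&\le A,\\
2A&\le\mu\|\phi\|^2+\mu^{-1}\|u_x\|^2+2\|q\phi\|^2+\tfrac23w^2\|u_y\|^2,\\
\|u\|^2&\le A+\pi^{-2}w^2\|u_y\|^2.
\end{aligned}$$
The first line is (3). The second is (4) combined with $2\alpha\beta\le\alpha^2+\beta^2$. The third is the one-dimensional Poincaré inequality on each vertical section. Add the three lines and use $(\frac23+\pi^{-2})w^2\le\mu^{-1}$ to get
$$\|\phi'\|^2+\|q\phi\|^2+\|u\|^2\le\mu\|\phi\|^2+\mu^{-1}\|\nabla u\|^2.$$
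This implies (2).

Finally, if $\phi=0$, then $A=0$ by (4). The third line then gives $\|u\|^2\le\pi^{-2}\|u\|^2$, so $u=0$. ∎

*Proof of Theorem B.* Suppose that $\mu=\mu_k(\Omega)$ satisfies both $\mu\le w^{-2}$ and $\mu\le k^2\pi^2/d(\Omega)^2$. Choose a nonzero $u\in\operatorname{span}(u_1,\dots,u_k)$ whose image $\phi$ is orthogonal to the $k-1$ functions $\sin(j\pi x/L)$, $1\le j<k$. By Lemma 1, $\phi\neq0$. Its sine expansion and (2) give
$$\frac{k^2\pi^2}{L^2}\|\phi\|^2\le\|\phi'\|^2\le\|\phi'\|^2+\|q\phi\|^2\le\frac{k^2\pi^2}{d(\Omega)^2}\|\phi\|^2.$$
Since $L\le d(\Omega)$, equality holds throughout. So $L=d(\Omega)$, the function $\phi$ is a nonzero multiple of $\sin(k\pi x/L)$, and $q=0$ a.e. Hence $a'=b'$, and (1) forces $a'=b'=0$. Then $\Omega$ is a rectangle whose side $L$ equals its diameter, which is impossible. ∎

## 3. Compactness

The next lemma is known; see [3, 10]. We include a direct proof.

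**Lemma 2.** *Let the domains $\Omega_n$ lie in a fixed disc, with $\inf_n w(\Omega_n)>0$. Then there is a domain $\Omega$ such that, along a subsequence, $\overline{\Omega_n}\to\overline\Omega$ in the Hausdorff metric and $\mu_k(\Omega_n)\to\mu_k(\Omega)$.*

*Proof.* Put $\rho=\mu_k^{-1/2}$. We first show that if $U,V$ are domains with $0\in U$ and $sU\subset V\subset U$, where $0<s<1$, then
$$\rho(V)\ge r:=s\rho(U)-(1-s)d(U). \tag{5}$$
We may assume $r>0$. For $u\in E_k(U)$, take $L^2(U)$ norms in the identity $u(z)=u(sz)+\int_s^1z\cdot\nabla u(tz)\,dt$. A change of variables gives
$$s\|u\|_U\le\|u\|_V+(1-s)d(U)\|\nabla u\|_U.$$
Since $\rho(U)\|\nabla u\|_U\le\|u\|_U$, it follows that
$$\|u\|_V\ge\frac r{\rho(U)}\|u\|_U\ge r\|\nabla u\|_V.$$
So restriction to $V$ is injective on $E_k(U)$, and the min–max principle gives (5).

By Blaschke's theorem, a subsequence of $\overline{\Omega_n}$ converges. The limit has positive width, so it is the closure of a domain $\Omega$. Put the origin in $\Omega$ and fix $0<s<1$. The support functions converge uniformly to a positive function, so $s\Omega\subset\Omega_n$ and $s\Omega_n\subset\Omega$ for large $n$.

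Apply (5), with $s^2$ in place of $s$, to $(U,V)=(\Omega,s\Omega_n)$ and to $(U,V)=(\Omega_n,s\Omega)$. Since $\rho$ scales like a length, letting $n\to\infty$ and then $s\to1$ gives $\rho(\Omega_n)\to\rho(\Omega)$. ∎

## 4. Proof of Theorem A and Corollary C

Put $\Lambda=k^2\pi^2/d(D)^2$. For each $0<\ell<d(D)$, the domain $D$ contains a thin rectangle of length $\ell$, whose $k$-th eigenvalue is $k^2\pi^2/\ell^2$. Hence, as in [1],
$$I_k(D)\le\Lambda. \tag{6}$$

**Part (i).** Let $\mathcal S$ be the class of domains $\Omega\subset D$ with $\mu_k(\Omega)\le\Lambda$. By (6), any minimizer lies in $\mathcal S$. Conversely, Theorem B gives
$$w(\Omega)>\frac{d(D)}{k\pi}\qquad\text{for all }\Omega\in\mathcal S. \tag{7}$$
If $\mathcal S$ is nonempty, it contains a minimizing sequence. By (7), Lemma 2 applies to this sequence, and the limit domain is a minimizer contained in $D$.

**Corollary C.** If $w(D)\le d(D)/(k\pi)$, then $\mathcal S$ is empty by (7). Together with (6), this proves the corollary.

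**Part (ii).** By (6) and scaling, it suffices to show that $\mu_1(\Omega)>\pi^2$ whenever $d(\Omega)=1$.

In each oriented direction, exactly one line bisects the area of $\Omega$. The integral of $u_1$ over the half to its left depends continuously on the direction and changes sign when the direction is reversed. So for some such line, $u_1$ has mean zero on both halves. On at least one half, $u_1$ is nonzero with Rayleigh quotient at most $\mu_1(\Omega)$. The first nonzero eigenvalue of that half is therefore at most $\mu_1(\Omega)$.

Apply this step five times, each time with the eigenfunction of the current piece. By (1) and $|\Omega|\le1$, we obtain a domain $P\subset\Omega$ with
$$\mu_1(P)\le\mu_1(\Omega),\qquad |P|=\frac{|\Omega|}{32},\qquad w(P)^2\le\frac1{16}. \tag{8}$$
Theorem B gives $\mu_1(\Omega)\ge\mu_1(P)>\min\{\pi^2,16\}=\pi^2$.

**Part (iii).** Let $\Omega$ have diameter $1$, and place a diameter along $[0,1]\times\{0\}$. The length $g(x)$ of the vertical section is concave on $(0,1)$. So $Gx(1-x)\le g(x)\le G$, where $G=\sup g$. Testing the min–max principle with polynomials in $x$ gives
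$$\mu_k(\Omega)\le c_k:=\max_{p\ne0,\ \deg p\le k}\ \frac{\int_0^1p'^2\,dx}{\int_0^1x(1-x)p^2\,dx}<\infty.$$
By scaling, $\mu_k\le c_k/d^2$ for every domain.

The domains $\Omega\supset\omega$ with $\mu_k(\Omega)\ge\mu_k(\omega)$ therefore lie in a fixed disc, and their widths are at least $w(\omega)$. Apply Lemma 2 to a maximizing sequence among them. The limit domain contains $\omega$ and is a maximizer. ∎

## 5. Supplement: the diameter bounds

Theorem 5.4 of [1] states that $d^2\mu_k\ge C_k$, with computable constants $C_3>C_2>\pi^2$ and with $C_k=\lfloor\sqrt k\rfloor^2\pi^2/2$ for $k\ge4$. For $k=2,3$, its proof quotes the quantitative Payne–Weinberger inequality that later appeared in [6]; see also [7]. Lemma 1 gives a short proof of that inequality in the plane. The final step, at the tip of the domain, is similar to an argument in [7, §4].

**Proposition 3.** *If $d(\Omega)=1$, then $\mu_1(\Omega)\ge\pi^2+2\cdot10^{-6}\,|\Omega|^2$.*

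*Proof.* Write $\mu=\mu_1(\Omega)=\pi^2+\varepsilon$. We know that $\varepsilon>0$, and we may assume $\varepsilon\le1/4$. Apply Lemma 1, with this $\mu$, to the domain $P$ of (8) and its eigenfunction $u_1$. From now on $L,h,q$ refer to $P$.

Extend $\phi$ by zero to $(0,1)$ and write $\phi=c\sin\pi x+\psi$ with $\psi\perp\sin\pi x$. Then $\|\psi'\|^2\ge4\pi^2\|\psi\|^2\ge2\mu\|\psi\|^2$, so (2) gives
$$\|\psi'\|^2+2\|q\phi\|^2\le\varepsilon c^2.$$
Since $\phi\ne0$, we have $c\ne0$, and we normalize $c=1$.

Let $t=\min(x,1-x)$. On $J=[\varepsilon,1-\varepsilon]$,
$$\phi\ge2t-\sqrt t\,\|\psi'\|\ge2t-\sqrt{\varepsilon t}\ge t>0.$$
In particular $L>1-\varepsilon$, and so $L/2\in J$. By Cauchy–Schwarz,
$$\int_J|(\log h)'|=2\int_J|q|\le2\|q\phi\|\Big(\int_Jt^{-2}\,dx\Big)^{1/2}\le2\sqrt{\varepsilon/2}\,\sqrt{2/\varepsilon}=2.$$
The domain $P$ lies in a unit disc centred on the line $x=0$, so $h(1-\varepsilon)\le\sqrt{8\varepsilon}$. By concavity of $h$,
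$$\frac{|\Omega|}{32}=|P|\le L\,h(L/2)\le e^2h(1-\varepsilon)\le e^2\sqrt{8\varepsilon}.$$
The claim follows because $32^2\cdot8e^4<5\cdot10^5$. ∎

**Theorem D.** *Every domain satisfies $d^2\mu_k\ge C_k$, where*
$$C_1=\pi^2,\qquad C_2=\pi^2+10^{-9},\qquad C_3=2\pi^2,\qquad C_k=\tfrac12\lfloor\sqrt k\rfloor^2\pi^2\quad(k\ge4).$$

This contains [1, Theorem 5.4] as stated. We make no attempt to optimize $C_2$.

*Proof.* Let $d(\Omega)=1$. The case $k=1$ was proved in Section 4.

*The case $k=2$.* If $w\le1/4$, Theorem B gives $\mu_2>16$. Otherwise $|\Omega|>1/32$ by (1), and Proposition 3 gives $\mu_2\ge\mu_1\ge\pi^2+10^{-9}$.

*The case $k\ge4$* (as in [1]). Let $N=\lfloor\sqrt k\rfloor$, and divide a circumscribed rectangle into an $N\times N$ grid of equal cells. This cuts $\Omega$ into at most $k$ convex pieces of diameter at most $\sqrt2/N$. Since $\dim E_k=k+1$, some nonzero $u\in E_k$ has integral zero on every piece. Applying the case $k=1$ on each piece and summing gives
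$$\mu_k\|u\|^2\ge\|\nabla u\|^2\ge\tfrac12N^2\pi^2\|u\|^2.$$

*The case $k=3$.* Use the $2\times2$ grid on the circumscribed rectangle with a side in direction $\theta$. Label the four pieces $Q_0(\theta),\dots,Q_3(\theta)$ of $\Omega$ counterclockwise in the rotating frame, allowing empty pieces. The function
$$\Delta(\theta)=\det\Big(\int_{Q_i(\theta)}u_j\Big)_{i,j=0}^3$$
is continuous. A quarter turn permutes the four rows cyclically, so $\Delta(\pi/2)=-\Delta(0)$. Hence $\Delta(\theta)=0$ for some $\theta$, and some nonzero $u\in E_3$ has integral zero on all four pieces. The previous estimate with $N=2$ gives $\mu_3\ge2\pi^2$. ∎
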